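\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newenvironment{sciabstract}{\begin{quote} \bf}{\end{quote}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\tr}{\mathrm{tr}}

\title{Bell nonlocality from wave-particle morphing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
Whether a photon interferes depends on the apparatus that it meets, even when that apparatus is chosen late~\cite{Wheeler,Jacques}. If the choice is entrusted to a quantum system~\cite{IT}, the fringes can be morphed from wave to particle by measuring an entangled partner after the photon has been detected~\cite{Kaiser,Peruzzo}. Kaiser \textit{et al.} inferred from such fringes, assuming fair sampling, that local hidden variables are excluded~\cite{Kaiser}. Here we show theoretically how to reach this conclusion with no fair sampling and no trust in the interferometer. Maximal entanglement cannot do it: its fringes have an exact local model, even with perfect detectors. Weak entanglement can. With three settings per side and a lossless partner, the dark port of the interferometer can violate a Bell inequality if and only if the photon is detected with efficiency above 6/7. A new inequality brings this requirement down to 84.42\%. It also applies to ordinary two-qubit Bell tests with one lossless side, where it lowers the best threshold known to us from about 42.9\%~\cite{BGSS,BG} to 42.21\%.
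\end{sciabstract}

A Mach-Zehnder interferometer shows fringes when its output beam-splitter is present, and none when it is absent. Ionicioiu and Terno proposed placing this element in a superposition of the two configurations~\cite{IT}. In the realization of Kaiser \textit{et al.}~\cite{Kaiser}, such a quantum beam-splitter (QBS) is controlled by the polarization of the test photon, which is entangled with a distant corroborative photon. The authors recorded the fringes in two polarization bases and deduced a Bell parameter $S=2.77\pm0.07$ from the visibilities. They noted that the detection loophole remained open.

Other work has either added measurements or restricted the classical models under test. The coherence between the two configurations was probed by a Bell test in~\cite{Peruzzo} and by interference in~\cite{Wang}, both times with post-selected photons. Models in which each photon is objectively a wave or a particle were ruled out in~\cite{IJMT}. Chaves \textit{et al.} showed that a two-valued classical variable explains the usual delayed-choice statistics, and proposed a test that assumes a bound on the dimension~\cite{Chaves}. This leaves the question of whether the morphing fringes themselves can exclude every local model.

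Counting all emitted pairs raises a second question, that of how much loss a pair of qubits can tolerate. Eberhard found that weak entanglement helps~\cite{Eberhard}. If one side is lossless, the Clauser-Horne-Shimony-Holt (CHSH) inequality tolerates any efficiency above $1/2$ on the other side~\cite{CL,BGSS}. Numerical optimization gave about 43\% for the inequality $I_{3322}$~\cite{BGSS} and about 42.9\% for a four-setting inequality~\cite{BG}. Lower values are known in higher dimensions~\cite{VPB}, but we know of none for qubits (see the reviews~\cite{RMP,Sarubi}).

In this paper we answer the first question and lower the threshold in the second. We begin by identifying the measurement that the fringes perform, and build local models for it. We then give a three-setting test and its exact threshold, followed by a larger test that goes below this threshold. Last, we show that regrouping the existing detectors halves the efficiency required.

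The QBS of~\cite{Kaiser} is open for horizontal ($H$) and closed for vertical ($V$) polarization. By Eq.~1 of that paper, an input $h\ket H+v\ket V$ leaves through the ports $a$ and $b$ in the state
\begin{equation}\label{out}
\ket a\Big(\frac{h}{\sqrt2}\ket H+v\,\frac{1-e^{i\theta}}{2}\ket V\Big)
+i\ket b\Big(\frac{he^{i\theta}}{\sqrt2}\ket H+v\,\frac{1+e^{i\theta}}{2}\ket V\Big),
\end{equation}
where $\theta$ is the phase between the arms. Each port leads to a polarizing beam-splitter at $45^\circ$, called an eraser, and to two detectors. These two detectors are merged, so that only the port is recorded. We call the joint statistics of the port and the corroborative result the \textit{morphing data}.

We allow any polarization rotation $U$ before the interferometer. The change between the two bases of~\cite{Kaiser} is a special case. From Eq.~\ref{out}, the measurement operators of the ports are $E_a$ and $E_b=1-E_a$, with
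\begin{equation}\label{effect}
E_a=\cos^2\!\frac\theta2\;D+\sin^2\!\frac\theta2\;(1-D),\qquad
D=\frac12\,\Pi,\qquad \Pi=U^\dagger\ket H\bra H U .
\end{equation}
For $\ket{\Phi^+}=(\ket{HH}+\ket{VV})/\sqrt2$ and $U=1$, this gives the morphing surface in Eq.~4 of~\cite{Kaiser}, up to the naming of the ports.

At $\theta=0$, port $a$ is dark for a wave, while a particle reaches it half of the time. The dark port therefore acts as a polarizer followed by a detector of efficiency $1/2$. Any other phase amounts to making this same measurement and then exchanging the ports with probability $\sin^2(\theta/2)$. A local model for $\{D,1-D\}$ thus extends to all phases, and we obtain our first result.

\medskip
\noindent\textit{(I) The morphing data have a local hidden variable model, even with perfect detectors, in each of the following cases.}

\textit{(a) The corroborative photon is unpolarized, as it is for any maximally entangled pair. All rotations $U$, all phases and all projective corroborative measurements are allowed.}

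\textit{(b) At most two rotations $U$ are used. The state, the phases and the corroborative measurements are arbitrary.}
\medskip

For (a) we adapt the model of Gisin and Gisin~\cite{GG}. Let $\rho$ be the state of the pair, and let $\Pi_{\mathbf m}$ be the projector with Bloch vector $\mathbf m$. The operator $\tr_{\rm test}[(\Pi\otimes1)\rho]$ lies between $0$ and the reduced state $1/2$. It can therefore be written as $\frac12(\mu_+\Pi_{\mathbf m}+\mu_-\Pi_{-\mathbf m})$ with $0\le\mu_\pm\le1$. The joint probability of $D$ and of the corroborative outcome $\Pi_{\mathbf n}$ is
\begin{equation}\label{joint}
\tfrac18\big[\mu_+(1+\mathbf m\cdot\mathbf n)+\mu_-(1-\mathbf m\cdot\mathbf n)\big].
\end{equation}
Give both photons a uniformly random unit vector $\boldsymbol\lambda$. The corroborative photon yields $\Pi_{\mathbf n}$ when $\mathbf n\cdot\boldsymbol\lambda>0$. The test photon yields $D$ with probability $\mu_+(\mathbf m\cdot\boldsymbol\lambda)_++\mu_-(-\mathbf m\cdot\boldsymbol\lambda)_+$, where $x_+=\max(x,0)=(|x|+x)/2$. Over the hemisphere $\mathbf n\cdot\boldsymbol\lambda>0$, with the normalized measure of the sphere, $|\mathbf m\cdot\boldsymbol\lambda|$ integrates to $1/4$ and $\boldsymbol\lambda$ to $\mathbf n/4$. This reproduces Eq.~\ref{joint}. The corroborative outcomes are also equally likely, as they should be, and these two facts fix the whole distribution.

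For (b), the two dark-port operators satisfy $D_1+D_2\le1$. They are therefore outcomes of the single measurement $\{D_1,D_2,1-D_1-D_2\}$, whose result can serve as the hidden variable. The corroborative photon answers according to its state conditioned on that result. This is a standard argument for lossy detectors~\cite{MP}. In both models, losses can be added by local coin tosses.

The experiment of~\cite{Kaiser} falls under both cases. Its visibilities are evidence of entanglement if the interferometer is trusted. However, the value of $S$ deduced from them is not a violation of local realism, and better detectors would not make it one.

We now show that the morphing data become nonlocal when both conditions in (I) are dropped. Let $\eta$ be the overall detection efficiency of the test photon. We set $\theta=0$ and monitor the dark port. For the setting $x$, that is, the rotation $U_x$, we write $d_x=1$ if this port fires and $d_x=0$ otherwise. A lost photon counts as $d_x=0$, so no trial is discarded. The operator for a click is $\kappa\Pi_x$, with
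\begin{equation}
\kappa=\eta/2 .
\end{equation}
The corroborative photon is taken to be lossless for the moment. Capital letters will denote both its results, $0$ or $1$, and the corresponding projectors. Our inequalities have the form
\begin{equation}\label{form}
\sum_x\av{d_xF_x}\le\av P ,
\end{equation}
where $P$ is one corroborative result and each $F_x$ is an affine combination of such results. Only singles and coincidences enter. Every local model is a mixture of deterministic ones, so Eq.~\ref{form} is a Bell inequality whenever
\begin{equation}\label{valid}
\sum_x(F_x)_+\le P\quad\text{for every assignment of the results.}
\end{equation}

Following Eberhard's idea~\cite{Eberhard}, we make $P$ a rare event. We take $P=\ket H\bra H$ and
\begin{equation}
\ket{\psi_\varepsilon}=\frac{\ket{VV}+\varepsilon\ket{HH}}{\sqrt{1+\varepsilon^2}},\qquad \varepsilon>0 .
\end{equation}
For a complex number $z_x$, let $\Pi_x$ project on the direction $\ket H+\varepsilon z_x^*\ket V$. A click then leaves the corroborative photon along the unnormalized vector $\ket{w_x}=\ket H+z_x\ket V$. For any corroborative operator $B$,
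\[
\av{d_xB}=\frac{\kappa\,\varepsilon^2\,\bra{w_x}B\ket{w_x}}{(1+\varepsilon^2)(1+\varepsilon^2|z_x|^2)},
\qquad \av P=\frac{\varepsilon^2}{1+\varepsilon^2}.
\]
The ratio of the left side of Eq.~\ref{form} to its right side is therefore
\begin{equation}\label{ratio}
R=\kappa\sum_x\frac{\bra{w_x}F_x\ket{w_x}}{1+\varepsilon^2|z_x|^2},
\end{equation}
and $R>1$ excludes all local models.

Three rotations, the fewest that (I) allows, are enough. Use the corroborative results $P$, $Q$ and $Y_+$, put $Y_-=1-Y_+$, and set
\begin{equation}\label{three}
F_\pm=P+Q+Y_\pm-2,\qquad F_0=P-Q .
\end{equation}
This is $I_{3322}$~\cite{Froissart,CG}. If $P=0$, no $F_x$ is positive. If $P=1$, exactly one of them equals $1$ and the others are at most $0$, so Eq.~\ref{valid} holds.

Let $Y_\pm$ project on $\ket H\pm\ket V$ and $Q$ on $\ket H+\sqrt\varepsilon\ket V$. Choose $z_\pm=\pm\frac13$ and $z_0=-1/\sqrt\varepsilon$. All these polarizations are linear. Since $Q\ket{w_0}=0$, the term $x=0$ of the sum in Eq.~\ref{ratio} is $1/(1+\varepsilon)$. For the other two terms, $\av{w_\pm|w_\pm}=\frac{10}9$, $\bra{w_\pm}Y_\pm\ket{w_\pm}=\frac89$ and $\bra{w_\pm}Q\ket{w_\pm}=(1\pm\sqrt\varepsilon/3)^2/(1+\varepsilon)$. Hence
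\begin{equation}\label{R3}
R=\kappa\,\frac{21-4\varepsilon+\varepsilon^2}{(1+\varepsilon)(9+\varepsilon^2)}\;\longrightarrow\;\frac73\,\kappa\qquad(\varepsilon\to0).
\end{equation}
This proves the ``if'' part of our second result. The converse is proved in the supplementary information.

\medskip
\noindent\textit{(II) Consider two qubits and three two-outcome settings per side, with click operators $\kappa\Pi_x$ on the test side. Some state and some settings give nonlocal statistics if and only if $\kappa>3/7$. For the dark port, this is $\eta>6/7$.}
\medskip

The value found numerically in~\cite{BGSS} is thus exactly $3/7$.

Loss on the corroborative side can be tolerated too. Call its efficiency $\eta_c$. When that photon is lost, record $P=Q=0$ and toss a fair coin for $Y_+$, so that on average $F_\pm=-\frac32$ and $F_0=0$. With $z_\pm=\pm r$, the limit of $R$ becomes
\[
\frac{\kappa}{\eta_c}\Big[\eta_c(2+2r-3r^2)-3(1-\eta_c)(1+r^2)\Big].
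\]
Choosing $r=\eta_c/3$ gives a violation whenever $\kappa\,(5\eta_c-3+\eta_c^2/3)>\eta_c$. For equal efficiencies $\eta=\eta_c$, this reads $\eta>(\sqrt{285}-15)/2\simeq0.941$.

To go below $3/7$ we need more settings. We use one central test setting, labeled $0$, surrounded by a ring of sixteen others, labeled $j=1,\dots,16$ modulo $16$. The corroborative side has 25 settings: $P$, sixteen results $T_j$, and eight results $Y_1,\dots,Y_8$, with $Y_{j+8}=1-Y_j$. We define
\begin{equation}\label{ring}
F_0=P-\frac17\sum_{j=1}^{16}T_j,\qquad
F_j=\frac17\big(P+T_j+Y_j+Y_{j+1}-3\big).
\end{equation}
The $T_j$ tell the ring from its center. The $Y_j$ prevent too many ring settings from scoring at once, as in chained Bell inequalities~\cite{Pearle,BC}.

To check Eq.~\ref{valid}, note first that no $F_x$ is positive if $P=0$. If $P=1$, then $F_j=\frac17$ when $T_j=Y_j=Y_{j+1}=1$, and $F_j\le0$ otherwise. Let $m$ be the number of positive $F_j$ on the ring. Exactly eight of the sixteen $Y_j$ equal $1$. They form runs around the ring, and a run of length $\ell$ contains $\ell-1$ adjacent pairs, so $m\le7$. At least $m$ of the $T_j$ equal $1$, so $(F_0)_+\le1-m/7$. The total is at most $(1-m/7)+m/7=1$, as required.

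For the quantum value, put $\varphi_j=(j+\frac12)\pi/8$ and $c=\cos(\pi/16)$. Let $Y_j$ and $T_j$ project respectively on
\[
\frac{\ket H+e^{ij\pi/8}\ket V}{\sqrt2}\qquad\text{and}\qquad\frac{\ket H+\sqrt3\,e^{i\varphi_j}\ket V}{2},
\]
and choose $z_0=0$ and $z_j=re^{i\varphi_j}$. The center gives $\bra{w_0}F_0\ket{w_0}=1-\frac{16}{7}\cdot\frac14=\frac37$. In the vector $\ket{w_j}$, both $Y_j$ and $Y_{j+1}$ have the value $\frac12(1+r^2)+rc$, and $T_j$ has the value $\frac14(1+\sqrt3\,r)^2$. Therefore
\[
7\bra{w_j}F_j\ket{w_j}=-\frac34+\Big(2c+\frac{\sqrt3}2\Big)r-\frac54r^2 .
\]
This is largest at $r=(4c+\sqrt3)/5\simeq1.13104$, where it equals $(5r^2-3)/4$. With this $r$, Eq.~\ref{ratio} becomes
\begin{equation}\label{Rring}
R=\frac\kappa7\left[3+\frac{4(5r^2-3)}{1+\varepsilon^2r^2}\right]\;\longrightarrow\;\frac{20r^2-9}{7}\,\kappa\qquad(\varepsilon\to0),
\end{equation}
which proves our third result.

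\medskip
\noindent\textit{(III) Two qubits, one of them lossless, violate the Bell inequality of Eqs.~\ref{form} and~\ref{ring} for all sufficiently small $\varepsilon>0$ whenever}
\begin{equation}\label{star}
\kappa>\kappa_*=\frac{35}{4\big(4\cos\frac{\pi}{16}+\sqrt3\big)^2-45}=0.42206\ldots<\frac37 .
\end{equation}
\textit{For the dark port, any $\eta\ge0.8442$ is sufficient.}
\medskip

The entanglement need not be vanishingly small. For $\eta=1$, Eq.~\ref{Rring} gives $R>1$ for all $0<\varepsilon\le0.428$, that is, for concurrences up to $0.72$. At $\varepsilon=0.3$ it gives $R\simeq1.084$. The same apparatus thus produces nonlocal fringes from these states, although by (I) it produces only local ones from $\ket{\Phi^+}$.

The factor $1/2$ in $\kappa$ comes from merging the two detectors behind each eraser, and a different grouping removes it. At $\theta=\pm\pi/2$, Eq.~\ref{out} shows that both ports carry the same polarization $h\ket H+e^{\mp i\pi/4}v\ket V$, up to an overall factor. Merge instead the two $+45^\circ$ detectors, and likewise the two $-45^\circ$ detectors. The apparatus then measures $(\sigma_x\pm\sigma_y)/\sqrt2$ projectively, where $\sigma_z$ is the $H/V$ observable that distinguishes particle from wave.

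This has two consequences. First, with $\ket{\Phi^+}$ and the corroborative observables $\sigma_x$ and $-\sigma_y$, the ideal CHSH value is $2\sqrt2$. The setup of~\cite{Kaiser} can therefore perform a true Bell test with $\theta$ as the only test setting. Second, adding the rotation $U$ gives every projector $\Pi_x$ with $\kappa=\eta$. By (III), a test-photon efficiency of $42.21\%$ then suffices. The same figure applies to any two-qubit experiment with one lossless side, such as an ideal atom-photon test. Table~1 collects the thresholds.

We note that these are predictions, and that no experiment is reported here. As in any Bell test, the settings must be chosen freely, and each must be unavailable to the other station. Subject to this, the corroborative photon may be measured after the test photon, since Eq.~\ref{ratio} does not depend on the order. The dark-port tests also demand a very clean source. For white noise $1/4$, the left side of Eq.~\ref{form} minus the right side is $-69/56$ in the ring test at $\eta=1$, against $+0.0070$ for $\ket{\psi_{0.3}}$. Only about $0.5\%$ of such noise is therefore tolerated. Finally, the gain of Eq.~\ref{star} over $3/7$ is modest, about $0.65$ percentage points, and we do not claim that $\kappa_*$ is optimal. The exact qubit threshold for unlimited settings remains open.

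In conclusion, wave-particle morphing can by itself exclude local hidden variables, without fair sampling and without any model of the interferometer. This requires at least three polarization settings and a state that is not maximally entangled. We have found the exact efficiency needed by the dark-port test with three settings per side. We have also given a Bell inequality that tolerates more one-sided loss than any two-qubit test known to us.

\bigskip
\begin{center}
\begin{tabular}{llll}
\hline
Readout & State & Settings & Violation \\
\hline
both ports & maximally entangled & any & never \\
both ports & any & two rotations $U$ & never \\
dark port & optimized & $3\times3$ & iff $\eta>6/7$ \\
dark port & $\psi_\varepsilon$ & $17\times25$ & if $\eta\ge0.8442$ \\
regrouped & $\psi_\varepsilon$ & $3\times3$ & if $\eta>3/7$ \\
regrouped & $\psi_\varepsilon$ & $17\times25$ & if $\eta\ge0.4221$ \\
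\hline
\end{tabular}
\end{center}
Table 1: Efficiency $\eta$ of the test photon for which a Bell inequality is violated without fair sampling. The corroborative photon is lossless, and $\varepsilon$ is chosen small enough.

\section*{Supplementary information}

We prove the converse in (II), in a slightly more general form. Let the three click operators $A_x$ satisfy $0\le A_x\le\kappa$ with $\kappa\le3/7$. Let the corroborative qubit undergo any three two-outcome measurements, and let the joint state be arbitrary. We show that the statistics are local.

We use the known description of this scenario~\cite{Sliwa,CG}: a non-signaling distribution with three two-outcome settings per side is local if and only if it satisfies every relabeling of the CHSH inequality and of $I_{3322}$. Exchanging the parties gives no further inequality, because $I_{3322}$ has a symmetric form~\cite{BG}. A CHSH inequality involves only two test settings. Since $A_x+A_{x'}\le1$, it holds by the argument given for (I)(b).

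It remains to treat $I_{3322}$. The inequality is affine in each corroborative operator, so we may take $P$, $Q$ and $Y_+$ to be projectors, of rank $0$, $1$ or $2$. Relabeling corroborative settings or outcomes, or permuting test settings, does not change the class of experiments under consideration. We therefore need only consider replacing $d_x$ by $1-d_x$ for $x$ in a subset $J$ of $\{+,-,0\}$. The inequality then reads
\[
\sum_x\av{A_x\otimes F'_x}\le\av G,\qquad G=P-\sum_{x\in J}F_x,
\]
where $F'_x=-F_x$ for $x\in J$, and $F'_x=F_x$ otherwise. It suffices to find corroborative operators $Z_x$ with
\begin{equation}\label{cert}
Z_x\ge0,\qquad Z_x\ge F'_x,\qquad \sum_xZ_x\le\tfrac73\,G .
\end{equation}
Indeed, these give $\sum_x\av{A_x\otimes F'_x}\le\kappa\sum_x\av{Z_x}\le\av G$.

Exchanging $P$ and $Q$ adds or removes the element $0$ of $J$. Exchanging $Y_+$ and $Y_-$ swaps the elements $+$ and $-$. Three cases are left. We write $\bar P=1-P$ and $\bar Q=1-Q$, so that
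\[
F_\pm=Y_\pm-\bar P-\bar Q=P-(\bar Q+Y_\mp),\qquad F_0=\bar Q-\bar P .
\]

If $J=\{+\}$, then $G=\bar Q+Y_-$ and $F'_+=G-P$. The choice $Z_+=G$, $Z_-=Y_-$, $Z_0=\bar Q$ has sum $2G$.

If $J=\{+,-\}$, then $G=\bar P+2\bar Q$. The choice $Z_\pm=\bar P+\bar Q$, $Z_0=\bar Q$ has sum $2\bar P+3\bar Q\le2G$.

If $J$ is empty, then $G=P$, and each of the three $F_x$ is at most $P$. When one of them is negative semidefinite, we take its $Z_x$ to be $0$ and the other two to be $P$. This covers the cases $P=0$, $Q\in\{0,1\}$, $Y_+\in\{0,1\}$ and $\bar Q=P$. For $P=1$ we take $Z_\pm=Y_\pm$ and $Z_0=1$, with sum $2P$.

We may now assume that $\bar P$, $\bar Q$ and $Y_+$ have rank one, with Bloch vectors $\mathbf s$, $\mathbf q$ and $\mathbf y$, and that $\bar Q\ne P$. Put $u=\mathbf s\cdot\mathbf q>-1$, $v=\mathbf s\cdot\mathbf y$ and $t=\mathbf q\cdot\mathbf y$. A positive $2\times2$ matrix $N$ with $\tr(\bar PN)>0$ satisfies
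\[
N\ge\frac{\det N}{\tr(\bar PN)}\,P ,
\]
because the difference of the two sides has zero determinant and a positive diagonal entry. For $N=\bar Q+Y_\pm$ we have $\det N=(1\mp t)/2$ and $\tr(\bar PN)=(2+u\pm v)/2>0$. Hence
\[
F_\mp\le(1-n_\pm)P,\qquad n_\pm=\frac{1\mp t}{2+u\pm v}.
\]
If some $n_\pm\ge1$, then $F_\mp\le0$, which is a case already treated. Otherwise take $Z_\mp=(1-n_\pm)P$ and $Z_0=P$. Equation~\ref{cert} then holds provided that
\[
n_++n_-=\frac{2(2+u+tv)}{(2+u)^2-v^2}\ge\frac23 ,
\]
which is equivalent to
\[
\Delta=(2+u)(1-u)+v^2+3tv\ge0 .
\]
Splitting $\mathbf q$ and $\mathbf y$ into components along and across $\mathbf s$ shows that $|t-uv|\le W$, where $W=\sqrt{(1-u^2)(1-v^2)}$. Consequently,
\begin{align*}
\Delta&\ge(2+u)(1-u)(1-v^2)+(3-u)(1+u)\,v^2-3|v|W\\
&\ge\Big(2\sqrt{(2+u)(3-u)}-3\Big)|v|W\;\ge\;0 .
\end{align*}
The second line uses the inequality of arithmetic and geometric means, and then $(2+u)(3-u)\ge4$ for $|u|\le1$. Every relabeling of $I_{3322}$ is therefore satisfied, and the statistics are local.

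\end{document}
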